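\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\title{A short proof of the sharp decay rate\\ for locally undamped waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of L\'eautaud and Lerner gives the sharp decay rate $t^{-(1+1/\gamma)}$
for damped waves when the only undamped geodesics lie on a flat torus, near which
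the metric is flat and the damping is comparable to the distance to the torus
raised to the power $2\gamma$. We give a short proof of this theorem. The analysis
near the torus comes down to one fact: the Fourier transform of a function
supported in a ball of radius $r$ has at most half of its mass in any spherical
shell of thickness $1/(4r)$. This handles all transverse frequencies at once, with
no pseudodifferential calculus, compactness argument or unique continuation. The
resolvent estimate then follows from the classical theorem of Rauch and Taylor.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Let $(M,g)$ be a smooth compact Riemannian manifold without boundary, of dimension
$n$, and let $\Delta_g\le 0$ be its Laplacian. A nonnegative function
$b\in L^\infty(M)$ defines the damped wave equation
\begin{equation}\label{eq:wave}
\partial_t^2u-\Delta_gu+b\,\partial_tu=0\quad\text{in }\R^+\times M,
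\qquad (u,\partial_tu)|_{t=0}=(u_0,u_1),
\end{equation}
whose solutions have nonincreasing energy
\[
E(u(t))=\tfrac12\|\nabla_gu(t)\|^2+\tfrac12\|\partial_tu(t)\|^2 .
\]
Norms without a subscript are $L^2$ norms throughout. We write $\omega_b$ for the
open set of points having a neighbourhood on which $b$ is bounded below, almost
everywhere, by a positive constant.

If every geodesic meets $\omega_b$, which is the \emph{Geometric Control
Condition}, then the energy decays exponentially. This goes back to Rauch and
Taylor \cite{RT74}; see also \cite{BLR92,Leb96}. When the condition fails, one
measures the decay against a stronger norm of the data.

\begin{definition}
For $\beta>0$, equation \eqref{eq:wave} has \emph{decay rate} $t^{-\beta}$ if, for
some constant $C$,
\[
E(u(t))^{1/2}\le Ct^{-\beta}\bigl(\|u_0\|_{H^2}+\|u_1\|_{H^1}\bigr)
\]
whenever $t\ge1$ and $(u_0,u_1)\in H^2(M)\times H^1(M)$.
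\end{definition}

On a general connected manifold with $\omega_b\neq\emptyset$, only logarithmic
decay is guaranteed \cite{Leb96}. On a flat torus the rate $t^{-1/2}$ always holds,
and no rate better than $t^{-1}$ is possible if a neighbourhood of some geodesic is
undamped; see \cite{BH07,AL14}. L\'eautaud and Lerner \cite{LL17} found the exact
rate in a case where the undamped geodesics fill only a torus of positive
codimension.

\begin{example}
On $\T^2=(\R/2\pi\Z)^2$ take $b=|\sin(x_1/2)|^{2\gamma}$ with $\gamma>0$. The circle
$\{x_1=0\}$ is the only geodesic missing $\omega_b$, and the optimal rate is
$t^{-(1+1/\gamma)}$.
\end{example}

Polynomial rates are read off from the stationary operator
\[
P_\lambda=-\Delta_g-\lambda^2+i\lambda b ,
\]
by the theorem of Borichev and Tomilov \cite{BT10}. We use it in the form given in
\cite[Proposition~2.4]{AL14}.

\begin{proposition}\label{prop:BT}
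Suppose that $\omega_b$ meets each connected component of $M$, and let $\alpha>0$.
Equation \eqref{eq:wave} has decay rate $t^{-1/\alpha}$ exactly when there are
$C,\lambda_0>0$ with $\lambda^{1-\alpha}\|u\|\le C\|P_\lambda u\|$ for all
$u\in H^2(M)$ and $\lambda\ge\lambda_0$.
\end{proposition}

\subsection{Main results}
Fix $\gamma>0$ and integers $n',n''\ge1$ with $n'+n''=n$. Our standing geometric
assumption is that, for some $\eps_0>0$,
\begin{equation}\label{eq:flat}
M\text{ has an open subset isometric to }
U=\{x'\in\R^{n'}:|x'|<\eps_0\}\times\T^{n''}_{x''},
\end{equation}
where $U$ carries the metric $|dx'|^2+|dx''|^2$. We identify this subset with $U$
and put $\Sigma=\{0\}\times\T^{n''}$. Both theorems below are known; the purpose of
this note is to simplify the proof of the second. The first, which is
\cite[Theorem~1.6]{LL17}, shows what can be hoped for.

\begin{theorem}\label{th:lower}
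Assume \eqref{eq:flat}, and that $b\le C_1|x'|^{2\gamma}$ a.e.\ in $U$. Then there
are unit vectors $u_k$ of $L^2(M)$, belonging to $H^2(M)$, and a constant $C_0$
such that $\|P_ku_k\|\le C_0k^{\frac1{\gamma+1}}$ for all integers $k\ge1$.
\end{theorem}

\begin{theorem}\label{th:main}
Assume \eqref{eq:flat}, and that for some $C_1\ge1$,
\begin{align}
\bullet\ &C_1^{-1}|x'|^{2\gamma}\le b(x',x'')\le C_1|x'|^{2\gamma}
\quad\text{a.e.\ in }U,\label{eq:b}\\
\bullet\ &\text{every geodesic not contained in $\Sigma$ meets $\omega_b$.}
\label{eq:gcc}
\end{align}
Then there are $C,\lambda_0>0$ such that
\begin{equation}\label{eq:resolvent}
\lambda^{\frac1{\gamma+1}}\|u\|\le C\|P_\lambda u\|
\qquad\text{for all }u\in H^2(M),\ \lambda\ge\lambda_0 .
\end{equation}
Consequently \eqref{eq:wave} has decay rate $t^{-(1+1/\gamma)}$.
\end{theorem}

\begin{remark}
Theorem~\ref{th:main} contains the main result of L\'eautaud and Lerner
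\cite[Theorem~1.8]{LL17}, and with it the special case \cite[Theorem~1.7]{LL17}.
They assume in addition that $M=M'\times\T^{n''}$ is a global product, that $b$
does not depend on $x''$ in $U$, and that $\nabla_{x''}b\in L^\infty(M)$. Burq and
Zuily \cite{BZ15} showed that these three assumptions can be dropped.
\end{remark}

The proof in \cite{LL17} is a second microlocal analysis of a non-selfadjoint model
operator. The simplest proof we know of is that of Burq and Zuily \cite{BZ15}. It
treats the damping as a source term in a tube of radius
$\lambda^{-1/(2\gamma+2)}$ around $\Sigma$ and separates variables there, in the
manner of Burq and Zworski \cite{BZw05}. We take this framework from \cite{BZ15}.
The heart of their proof is a non-concentration estimate, obtained by contradiction
in three frequency regimes, using among other things unique continuation and
semiclassical measures. Our contribution is to replace all of that by the
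elementary Proposition~\ref{prop:key}. For other geometries and other damping
profiles, see \cite{BZ16,Kle25,Shi26}.

Proposition~\ref{prop:key} is proved in Section~\ref{sec:key}, and
Theorem~\ref{th:main} is deduced from it in Section~\ref{sec:proof}.
Section~\ref{sec:lower} recalls the quasimodes behind Theorem~\ref{th:lower}, and
Section~\ref{sec:comments} compares the argument with the earlier ones. The only
outside results needed are Proposition~\ref{prop:BT} and the Rauch--Taylor theorem.
Appendix~\ref{app} reproves the one consequence of the latter that we use.

\section{A uniform estimate for the Helmholtz operator}\label{sec:key}

Two features of the next inequality matter: the constants do not depend on $\tau$,
and the source may contain a divergence.

\begin{proposition}\label{prop:key}
Let $d\ge1$, $m\ge0$, $r>0$ and $\tau\in\R$. Let $v$, $F$ and $G=(G_1,\dots,G_d)$
be square integrable on $\R^d_{x'}\times\T^m_{x''}$. Suppose that $v=0$ for
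$|x'|>r$ and that
\[
(-\Delta-\tau)v=F+\dive_{x'}G
\]
in the sense of distributions. Then
\begin{equation}\label{eq:key}
\|v\|^2\le 4(8r)^4\|F\|^2+4(8r)^2\|G\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
The Fourier coefficients of index $k\in\Z^m$ in $x''$ satisfy the same hypotheses
on $\R^d$, with $\tau-|k|^2$ in place of $\tau$. By Parseval's identity we may
therefore take $m=0$.

The unitary Fourier transform $\hat v$ is smooth and tends to $0$ at infinity, and
$\|\nabla\hat v\|=\||x'|v\|\le r\|v\|$. For $\rho>0$ and $|\theta|=1$, integration
along the ray through $\theta$ gives
\[
\rho^{d-1}|\hat v(\rho\theta)|^2
\le 2\int_\rho^\infty|\hat v(s\theta)|\,|\nabla\hat v(s\theta)|\,s^{d-1}\,ds .
\]
Integrate in $\theta$ (sum over $\theta=\pm1$ if $d=1$) and use the Cauchy--Schwarz
inequality:
\begin{equation}\label{eq:trace}
\int_{|\xi|=\rho}|\hat v|^2\,d\sigma\le2\|\hat v\|\,\|\nabla\hat v\|\le 2r\|v\|^2
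\qquad\text{for every }\rho>0 .
\end{equation}
Put $\kappa=\sqrt{\max(\tau,0)}$ and $\delta=1/(8r)$. By \eqref{eq:trace}, the shell
$Z=\{\xi:\bigl||\xi|-\kappa\bigr|<\delta\}$ satisfies
\[
\int_Z|\hat v|^2\,d\xi\le 2\delta\cdot2r\|v\|^2=\tfrac12\|v\|^2 .
\]
Outside $Z$ we have $|\xi|+\kappa\ge\bigl||\xi|-\kappa\bigr|\ge\delta$, so that
\[
\bigl||\xi|^2-\tau\bigr|\ge\bigl||\xi|-\kappa\bigr|\,(|\xi|+\kappa)
\ge\max(\delta^2,\delta|\xi|).
\]
Since $(|\xi|^2-\tau)\hat v=\hat F+i\xi\cdot\hat G$, it follows that
$|\hat v|\le\delta^{-2}|\hat F|+\delta^{-1}|\hat G|$ a.e.\ outside $Z$. Hence
\[
\tfrac12\|v\|^2\le\int_{\R^d\setminus Z}|\hat v|^2\,d\xi
\le2\delta^{-4}\|F\|^2+2\delta^{-2}\|G\|^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{th:main}: the resolvent estimate}\label{sec:proof}

\subsection{The classical control estimate}
The Rauch--Taylor theorem \cite{RT74} (see also \cite{BLR92,Leb96}) reads as
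follows. \emph{Let $a\in C^\infty(M)$ be nonnegative, and suppose that, for some
$L$, every geodesic segment of length $L$ meets $\{a>0\}$. Then there are $C,c>0$
such that}
\[
E(w(t))^{1/2}\le Ce^{-ct}E(w(0))^{1/2},\qquad t\ge0,
\]
\emph{for all solutions of $\partial_t^2w-\Delta_gw+a\partial_tw=0$ with data in
$H^1(M)\times L^2(M)$.} We need its well-known stationary form, in which neither
$b$ nor $\Sigma$ appears.

\begin{lemma}\label{lem:control}
Let $\Omega\subset M$ be an open set met by every geodesic. There are a compact set
$K\subset\Omega$ and constants $C,\lambda_1>0$ such that
\[
\|u\|\le C\bigl(\lambda^{-1}\|(\Delta_g+\lambda^2)u\|+\|u\|_{L^2(K)}\bigr)
\qquad\text{for all }u\in H^2(M),\ \lambda\ge\lambda_1 .
\]
\end{lemma}

\begin{proof}
Write $\Omega$ as an increasing union of open sets $\Omega_j\Subset\Omega$. The
points of $S^*M$ whose geodesic meets $\Omega_j$ at some time $|t|\le j$ form an
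open set. These sets increase with $j$ and cover $S^*M$, so one of them is all of
$S^*M$. For this $j$, choose $a\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on
$\Omega_j$, and let $K=\supp a$. The Rauch--Taylor theorem applies to $a$.

Let $q=(-\Delta_g-\lambda^2+i\lambda a)u$. The function $w=e^{i\lambda t}u$ solves
$\partial_t^2w-\Delta_gw+a\partial_tw=e^{i\lambda t}q$, so Duhamel's formula gives
\[
2^{-1/2}\lambda\|u\|\le E(w(t))^{1/2}\le Ce^{-ct}E(w(0))^{1/2}+Cc^{-1}\|q\| .
\]
Let $t\to\infty$ and use
$\|q\|\le\|(\Delta_g+\lambda^2)u\|+\lambda\|u\|_{L^2(K)}$.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem~\ref{th:main}]
By \eqref{eq:gcc}, every geodesic meets $\Omega=\omega_b\cup U$. Let $K$ and
$\lambda_1$ be given by Lemma~\ref{lem:control} for this set. For $u\in H^2(M)$
define
\[
r=\lambda^{-\frac1{2\gamma+2}},\qquad V=r^{-\gamma}b^{1/2},\qquad f=r^2P_\lambda u,
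\]
where $\lambda\ge\lambda_1$ is so large that $r<\min(1,\eps_0)$. The sign
$\lesssim$ hides constants independent of $u$ and $\lambda$. With this notation,
\eqref{eq:resolvent} reads $\|u\|\lesssim\|f\|$.

Since $\lambda r^2=r^{-2\gamma}$, we have
\begin{equation}\label{eq:scaled}
r^2(-\Delta_g-\lambda^2)u=f-iV^2u .
\end{equation}
Pairing with $u$ and taking imaginary parts yields
\begin{equation}\label{eq:dissipation}
\|Vu\|^2=\im\langle f,u\rangle\le\|f\|\,\|u\| .
\end{equation}
By \eqref{eq:b}, $V$ is comparable to $(|x'|/r)^\gamma$ in $U$. Thus, almost
everywhere,
\begin{equation}\label{eq:V}
V\lesssim1\ \text{ for }|x'|\le r,\qquad
V\gtrsim1\ \text{ for }r/2\le|x'|<\eps_0 .
\end{equation}

\paragraph{Estimate in the thin tube.}
Fix $\phi\in C_c^\infty(\{|x'|<1\};[0,1])$ equal to $1$ for $|x'|\le1/2$, and let
$\chi=\phi(x'/r)$. We regard $\chi u$ both as a function on $M$ and as a function on
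$\R^{n'}\times\T^{n''}$, extending it by zero. By the Leibniz rule and
\eqref{eq:scaled},
\[
(-\Delta-\lambda^2)(\chi u)=F+\dive_{x'}G,
\]
where
\[
F=r^{-2}\chi\,(f-iV^2u)+u\,\Delta\chi,\qquad G=-2u\,\nabla_{x'}\chi .
\]
The functions $r\nabla\chi$ and $r^2\Delta\chi$ are uniformly bounded and supported
in $\{r/2\le|x'|\le r\}$. So \eqref{eq:V} gives
$\chi V^2+r|\nabla\chi|+r^2|\Delta\chi|\lesssim V$, and therefore
$r^2|F|+r|G|\lesssim|f|+V|u|$ in $U$. Proposition~\ref{prop:key} now shows that
\begin{equation}\label{eq:tube}
\|\chi u\|\lesssim\|f\|+\|Vu\| .
\end{equation}

\paragraph{Estimate on the whole manifold.}
We have $1\lesssim\chi+V$ almost everywhere on $K$. Indeed, on $U$ this follows from
\eqref{eq:V}, while $K\setminus U$ is a compact subset of $\omega_b$, on which
$V\ge b^{1/2}\gtrsim1$. Next, \eqref{eq:scaled} and $b\lesssim b^{1/2}\le V$ give
\[
\lambda^{-1}\|(\Delta_g+\lambda^2)u\|=\|r^{2\gamma}f-ibu\|\lesssim\|f\|+\|Vu\| .
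\]
Applying Lemma~\ref{lem:control}, then \eqref{eq:tube}, then
\eqref{eq:dissipation}, we find
\[
\|u\|\lesssim\|f\|+\|Vu\|+\|\chi u\|\lesssim\|f\|+\|Vu\|
\le\|f\|+\|f\|^{1/2}\|u\|^{1/2}.
\]
Young's inequality gives $\|u\|\lesssim\|f\|$, which is \eqref{eq:resolvent}.
Finally, $\omega_b$ meets every component of $M$ by \eqref{eq:gcc}, so the decay
rate follows from Proposition~\ref{prop:BT} with $\alpha=\gamma/(\gamma+1)$.
\end{proof}

\section{Proof of Theorem~\ref{th:lower}: optimality}\label{sec:lower}

We recall the construction of \cite{LL17}. With $\phi$ as above and
$r=\eps_0k^{-1/(2\gamma+2)}$, let
\[
u_k=c_k\,\phi(x'/r)\,e^{ikx_1''},
\]
extended by zero outside $U$, where $c_k>0$ is chosen so that $\|u_k\|=1$. Then
\[
P_ku_k=-c_kr^{-2}(\Delta\phi)(x'/r)\,e^{ikx_1''}+ikbu_k ,
\]
and $b\le C_1r^{2\gamma}$ a.e.\ on the support of $u_k$. Hence
\[
\|P_ku_k\|\le r^{-2}\frac{\|\Delta\phi\|}{\|\phi\|}+C_1kr^{2\gamma}
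=\Bigl(\eps_0^{-2}\frac{\|\Delta\phi\|}{\|\phi\|}+C_1\eps_0^{2\gamma}\Bigr)
k^{\frac1{\gamma+1}} ,
\]
which proves Theorem~\ref{th:lower}. By Proposition~\ref{prop:BT}, the exponent
$1+1/\gamma$ in Theorem~\ref{th:main} cannot be increased.

\section{Comments on the method}\label{sec:comments}

\subsection{Where the simplification comes from}
After separation of variables, the difficulty is to obtain an estimate that is
uniform in the transverse energy $\tau=\lambda^2-|k|^2$. The rescaled parameter
$r^2\tau$ may be very negative, bounded, or very large.

In \cite{LL17}, these ranges are treated for the model $-\Delta+iW$ by coercivity,
by compactness, and by a Weyl-quantized multiplier with the sharp G{\aa}rding
inequality. Gluing the model to $M$ creates a commutator which grows with $\tau$.
It is controlled by a further division of the frequencies and a microlocal control
lemma. In \cite[Section~3]{BZ15}, the three ranges are treated by an elliptic
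estimate, by compactness with unique continuation, and by propagation of a
semiclassical measure at the scale of the transverse wavelength. For a flat metric,
the authors point out that their estimate can instead be quoted from geometric
control theory.

Here the three ranges are never separated, because \eqref{eq:trace} holds on every
sphere with the same constant. The commutator needs no separate estimate either.
Written as $u\Delta\chi-2\dive(u\nabla\chi)$, it contains no derivative of $u$ that
has to be bounded, since outside the shell the symbol $|\xi|^2-\tau$ absorbs a
factor $|\xi|$ uniformly in $\tau$. What remains is the ordinary control estimate
for the fixed open set $\omega_b\cup U$. Both earlier proofs also need such a
propagation argument on $M$.

\subsection{Origin of the tools, and scope}
Inequalities like \eqref{eq:key} are classical in the theory of constant
coefficient operators; see \cite[Chapter~10]{Hor83} and \cite{Agm75}. The bound
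\eqref{eq:trace} is a form of the trace lemma on spheres used in scattering theory
\cite{Agm75,AH76}. Green, Jaye and Mitkovski \cite{GJM22} derived resolvent
estimates for damped waves on $\R^d$ by combining an uncertainty principle on a
shell with ellipticity outside it. Their uncertainty principle is of
Logvinenko--Sereda type; for compactly supported functions, \eqref{eq:trace} is
enough.

The proof is unchanged if $\T^{n''}$ is replaced by any compact Riemannian manifold
without boundary, with eigenfunction expansions in place of Fourier series. It does
use the flatness of the metric in $x'$, which is a hypothesis of \cite{LL17}. It
therefore does not recover the extension to curved transverse metrics proved in
\cite{BZ15}.

\appendix
\section{A second proof of Lemma~\ref{lem:control}}\label{app}

Lemma~\ref{lem:control} also follows in a few lines, by a standard argument, from
the basic properties of semiclassical measures
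\cite{Bur97}, \cite[Chapters~5 and~14]{Zwo12}. These give the following statement.
\emph{Suppose that $h_j\to0^+$, $\|u_j\|=1$ and
$\|(h_j^2\Delta_g+1)u_j\|=o(h_j)$. Then there is a probability measure $\mu$ on
$S^*M$, invariant under the geodesic flow, such that along a subsequence
$\int_M\varphi|u_j|^2\to\int_{S^*M}\varphi(x)\,d\mu$ for all
$\varphi\in C^\infty(M)$.}

Let the sets $\Omega_j\Subset\Omega$ be as before. If the lemma were false, there
would be $\lambda_j\ge j$ and $u_j\in H^2(M)$ with $\|u_j\|=1$ and
\[
\lambda_j^{-1}\|(\Delta_g+\lambda_j^2)u_j\|+\|u_j\|_{L^2(\Omega_j)}\le1/j .
\]
Take $h_j=1/\lambda_j$. Testing with $\varphi\in C_c^\infty(\Omega)$ shows that the
open set $S^*\Omega$ is $\mu$-null, and so are its images under the flow. These
images cover $S^*M$, hence finitely many of them do. Thus $\mu=0$, a contradiction.

\end{document}
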